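\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Analytic operator algebras]{Similarity and stable isomorphism of analytic operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a similarity theorem for the cocycles of an arbitrary flow on a von Neumann algebra with separable predual. For the trivial flow on $B(H)$ it is the infinite multiplicity case of Davidson's theorem on nests. We also prove that every algebraic isomorphism between stabilized analytic algebras $H^\infty(\alpha)$, $H^\infty(\beta)$ is spatial. For flows with full Connes spectrum on factors this gives a complete stable classification. If there are no invariant normal states, the algebras are stably isomorphic as abstract algebras, or equivalently weak* Morita equivalent, if and only if the stabilized flows are cocycle conjugate up to a change of time scale. They are $\Delta$-equivalent if and only if the stabilized flows are conjugate up to such a change.
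\end{abstract}

\section{Introduction}

Eleftherakis and Paulsen \cite{ep} proved that unital dual operator algebras $A,B$ are $\Delta$-equivalent exactly when they are \textbf{stably isomorphic}, meaning that $M_I(A)\cong M_I(B)$ completely isometrically and $w^*$-homeomorphically for some $I$. Our algebras will always have separable preduals. Then $I$ may be taken countable, by comparison of $\sigma$-finite projections in the diagonal of $M_I(A)$. We call $A,B$ \textbf{algebraically stably isomorphic} if $M_\infty(A)$ and $M_\infty(B)$ are isomorphic as abstract complex algebras.

For $W^*$-algebras the two relations coincide \cite{oka}. For nest algebras they do not, and the difference is the subject of similarity theory. Ringrose \cite{rin} showed that isomorphisms of nest algebras are spatial. Building on work of Andersen \cite{and} and Larson \cite{lar}, Davidson \cite{dav} showed that every dimension preserving order isomorphism of separably acting nests is a similarity. Thus nest algebras are algebraically stably isomorphic precisely when the nests are isomorphic. By \cite{ele2} this is also the condition for weak* Morita equivalence in the sense of Blecher and Kashyap \cite{bk}, and by \cite{ele1} it does not imply $\Delta$-equivalence.

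Separably acting nest algebras are the case $M=B(H)$ of the following construction.

\begin{definition}\cite{kt,lm}
A \textbf{flow} on a von Neumann algebra $M$ is a $w^*$-continuous one-parameter group $\alpha$ of $*$-automorphisms. Its \textbf{analytic algebra} $H^\infty(\alpha)$ consists of the $x\in M$ such that $t\mapsto\omega(\alpha_t(x))$ belongs to $H^\infty(\R)$ for all $\omega\in M_*$.
\end{definition}

This is a unital dual operator algebra whose diagonal is the fixed point algebra $M^\alpha$. Nest subalgebras of von Neumann algebras, analytic crossed products and the Hardy algebras of ergodic flows all have this form. We say that $\alpha$ has \textbf{infinite multiplicity} if $M^\alpha$ is properly infinite. We write $z(\alpha)$ for the supremum of the supports of the $\alpha$-invariant normal states, which is a central projection of $M^\alpha$. The restriction of $\alpha$ to $z(\alpha)Mz(\alpha)$ is the \textbf{stationary part} of $\alpha$.

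A \textbf{cocycle} for $\alpha$ is a strongly continuous family of unitaries in $M$ with $u_{s+t}=u_s\alpha_s(u_t)$. It defines the flow $\alpha^u_t=\Ad u_t\circ\alpha_t$, and we say that $u$ has infinite multiplicity if $\alpha^u$ does. A flow conjugate to some $\alpha^u$ is \textbf{cocycle conjugate} to $\alpha$.

\begin{definition}
For cocycles $u,v$ let $X(u,v)$ be the space of $x\in M$ such that $t\mapsto\omega(u_t\alpha_t(x)v_t^*)$ belongs to $H^\infty(\R)$ for all $\omega\in M_*$. The cocycles are \textbf{similar} if there is an invertible $S\in X(u,v)$ with $S^{-1}\in X(v,u)$.
\end{definition}

Such an $S$ satisfies $SH^\infty(\alpha^v)S^{-1}=H^\infty(\alpha^u)$.

In this paper we extend the theorems of Davidson and Ringrose, in infinite multiplicity, to all flows on all von Neumann algebras with separable predual. Theorem \ref{sim} gives two conditions which are necessary and sufficient for the similarity of cocycles. Theorem \ref{spatial} shows that every algebraic isomorphism of analytic algebras is a similarity followed by a $*$-isomorphism. It follows that, for analytic algebras, algebraic stable isomorphism is the same as weak* Morita equivalence.

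The main theorem (Theorem \ref{main}) identifies this relation for flows with full Connes spectrum on factors. Up to stabilization and a change of time scale, there are two cases. If there is an invariant normal state, the complete invariant is the conjugacy class of the stationary part. If there is none, it is the \emph{cocycle} conjugacy class of the flow. In both cases $\Delta$-equivalence corresponds to conjugacy. So the classification theory of flows applies directly to these nonselfadjoint algebras. For example, the Rohlin flows of infinite multiplicity without invariant normal states on the injective $\mathrm{II}_\infty$ factor produce exactly three algebras up to isomorphism.

\begin{remark}
The recovery of a dynamical system from a nonselfadjoint algebra goes back to Arveson \cite{arv1}; for analytic crossed products by one automorphism see Muhly and Saito \cite{ms}. For periodic flows Solel \cite{sol1} proved that invertible elements have a unitary-times-analytic factorization, so similarity gives nothing new there. Periodic flows are stationary, so this agrees with Theorem \ref{sim}. We do not treat finite multiplicity, which Davidson's theorem covers for nests. When the Connes spectrum is not full we only reduce the algebraic isomorphism problem to the isometric one (Corollary \ref{general}).
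\end{remark}

We explain the reduction to infinite multiplicity. The flow $\alpha^\infty=\alpha\otimes\id$ on $M\vt B(\ell^2)$ has infinite multiplicity, and $H^\infty(\alpha^\infty)=M_\infty(H^\infty(\alpha))$. This algebra is weak* Morita equivalent to $H^\infty(\alpha)$ \cite{bk}. If $\alpha$ already has infinite multiplicity, it is conjugate to $\alpha^\infty$. It is therefore enough to study isomorphisms between the analytic algebras of flows of infinite multiplicity.

\section{Bimodules of cocycles.}

In this section we describe the spaces $X(u,v)$ by nests in the crossed product, and we use this description to find isometries in them.

We first fix some notation; see \cite{arv2,lm,tak}. For closed $F\subset\R$ we write $M^\alpha(F)$ for the spectral subspace, normalized so that $\alpha_t(x)=e^{irt}x$ means spectrum $\{r\}$. Then $H^\infty(\alpha)=M^\alpha[0,\infty)$. Spectra add under products and change sign under adjoints. If $\alpha_t=\Ad e^{itD}$ in a faithful normal representation, then by \cite{arv2}
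\begin{equation}\label{arveson}
x\in H^\infty(\alpha)\iff x\text{ leaves the range of every }1_{[r,\infty)}(D)\text{ invariant.}
\end{equation}

The crossed product $\widehat M\subset M\vt B(L^2(\R))$ is generated by the translations $\lambda_t$ and by the operators $\xi(s)\mapsto\alpha_{-s}(x)\xi(s)$, which we identify with the elements $x\in M$. The dual action satisfies $\hat\alpha_s(\lambda_t)=e^{-ist}\lambda_t$ and has fixed point algebra $M$. We write $C(e)$ for the central support of a projection $e\in\widehat M$. If $C(e)\le C(f)$, then $e$ is a countable orthogonal sum of projections which are subequivalent to $f$.

For a cocycle $u$ put $u_t\lambda_t=e^{itD_u}$. Let $E^u$ be the spectral measure of $D_u$, and let $E^u_r=E^u[r,\infty)$. Then $\hat\alpha_s(E^u_r)=E^u_{r+s}$. The \textbf{linking flow} of $u,v$ is the flow
$$\gamma_t=\Ad(u_t\oplus v_t)\circ(\alpha_t\otimes\id)\quad\text{on }L=M_2(M).$$
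Its crossed product is $M_2(\widehat M)$, with generator $D_u\oplus D_v$. We denote the $(1,2)$ corner of $L^\gamma(F)$ by $X(u,v;F)$. Thus
\begin{equation}\label{link}
H^\infty(\gamma)=\begin{pmatrix}H^\infty(\alpha^u)&X(u,v)\\X(v,u)&H^\infty(\alpha^v)\end{pmatrix}.
\end{equation}
By (\ref{arveson}), $x\in X(u,v)$ if and only if $xE^v_r=E^u_rxE^v_r$ for all $r$. In particular, an invertible $S\in M$ makes $u,v$ similar exactly when it maps the range of $E^v_r$ onto that of $E^u_r$ for every $r$.

The first lemma is a form of the correspondence between invariant subspaces and cocycles due to Helson \cite{hel}; see also \cite{lm}.

\begin{lemma}\label{helson}
Let $(F_r)_{r\in\R}$ be a decreasing, left continuous family of projections in $\widehat M$ with infimum $0$, supremum $1$ and $\hat\alpha_s(F_r)=F_{r+s}$. Then there is a cocycle $u$ with $E^u_r=F_r$ for all $r$. Consequently every invertible $S\in M$ implements a similarity between the trivial cocycle $1$ and a cocycle $u$, with $S\in X(u,1)$.
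\end{lemma}
\textbf{Proof.} Let $D$ be the selfadjoint operator with $1_{[r,\infty)}(D)=F_r$. Then $\hat\alpha_s(e^{itD})=e^{-ist}e^{itD}$, so $u_t=e^{itD}\lambda_{-t}$ belongs to $M$. The cocycle identity is immediate. For the last statement let $F_r$ be the range projection of $SE^1_r$. $\qquad\Box$

\begin{lemma}\label{transfer}
Let $u$ have infinite multiplicity and let $F\subset\R$ be closed. Suppose that countably many $Y_k\in\widehat M$ satisfy $\sum_kY_k^*Y_k=1$ and have spectrum in $F$ for the group $Y\mapsto e^{itD_u}Ye^{-itD_v}$. Then $X(u,v;F)$ contains an isometry.
\end{lemma}
\textbf{Proof.} Realize the crossed product of the linking flow inside $L\vt B(L^2(\R))$. On this subalgebra $\gamma_t\otimes\id$ agrees with conjugation by the translation $\lambda_t$, and the matrix units $e_{11},e_{22}$ become $e_{11}\otimes1,e_{22}\otimes1$. So the elements $\widetilde Y_k$ obtained by placing $Y_k$ in the $(1,2)$ corner have $(\gamma\otimes\id)$-spectrum in $F$. Fix an orthonormal basis $(g_j)$ of $L^2(\R)$. The matrix entries $(1\otimes g_j)^*\widetilde Y_k(1\otimes g_1)$ define elements $y_{jk}\in X(u,v;F)$ with $\sum_{j,k}y_{jk}^*y_{jk}=1$. Choose isometries $s_{jk}\in M^{\alpha^u}$ with orthogonal ranges and take $\sum_{j,k}s_{jk}y_{jk}$. $\qquad\Box$

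\begin{proposition}\label{isom}
Let $u,v$ be cocycles, with $u$ of infinite multiplicity.

(i) If $C(E^v(I))\le C(E^u(I))$ for all open intervals $I$, then the space $X(u,v;[-\delta,\delta])$ contains an isometry for every $\delta>0$.

(ii) If $u,v$ are similar, then $X(u,v)$ contains an isometry.
\end{proposition}
\textbf{Proof.} (i) Partition $\R$ into countably many Borel sets $J_k$, each contained in an open interval $I_k$ of length $\delta$. Write $E^v(J_k)=\sum_lY_{kl}^*Y_{kl}$ with partial isometries whose ranges lie under $E^u(I_k)$. These have spectrum in $[-\delta,\delta]$, so Lemma \ref{transfer} applies.

(ii) Let $S$ implement the similarity. The projections $E^u_r,E^v_r$ are equivalent, so they have the same central support $c_r$. Put
$$G_u=\bigvee_{r\in\mathbb Q}c_r(1-E^u_r),\qquad G_v=\bigvee_{r\in\mathbb Q}c_r(1-E^v_r).$$
The projection $G_v$ is a countable orthogonal sum of projections, each lying under some $c_r(1-E^v_r)$. Hence $G_v=\sum_kY_k^*Y_k$ with partial isometries of the form $Y_k=E^u_{r_k}Y_k(1-E^v_{r_k})$. These have spectrum in $[0,\infty)$.

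We have $1-G_v=\bigwedge_{r\in\mathbb Q}(E^v_r+1-c_r)$, and likewise for $u$. Therefore $S$ maps the range of $1-G_v$ onto that of $1-G_u$. Choose $Y_0\in\widehat M$ with $Y_0^*Y_0=1-G_v$ and $Y_0Y_0^*=1-G_u$. For rational $r$ we have $E^v_r(1-G_v)=c_r(1-G_v)$ and $E^u_r(1-G_u)=c_r(1-G_u)$. So $Y_0E^v_r=c_rY_0=E^u_rY_0$, and $Y_0$ has spectrum in $\{0\}$. Apply Lemma \ref{transfer} to $Y_0$ together with the $Y_k$. $\qquad\Box$

\section{The similarity theorem.}

The isometries of Proposition \ref{isom}(i) have small spectrum but are not analytic. We shall correct them by contractions of strictly positive spectrum, and then turn the resulting approximate factorization of the identity into an exact one.

We use the following inequality of Haagerup and Pisier \cite{hp}. If $Z$ is the predual of a von Neumann algebra, for instance the dual of a $C^*$-algebra, and $f$ belongs to the Hardy space $H^1(Z)$ of the disc, then
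\begin{equation}\label{hpineq}
\|f(0)\|^2+\tfrac12\|f-f(0)\|_{H^1}^2\le\|f\|_{H^1}^2.
\end{equation}

\begin{lemma}\label{kap}
Let $\alpha$ be a flow on $M$ and $e=1-z(\alpha)$. Then $e$ is a $w^*$-limit of contractions in $\bigcup_{\delta>0}eM^\alpha[\delta,\infty)e$.
\end{lemma}
\textbf{Proof.} Passing to $eMe$, we assume that there is no invariant normal state. Let $J=\bigcup_{\delta>0}M^\alpha[\delta,\infty)$, and let $\omega\in M_*$ have norm at most $1$ on $J$. By the bipolar theorem it suffices to show that $|\omega(1)|\le1$.

Let $M_c$ be the $w^*$-dense $C^*$-algebra of elements with norm continuous orbit. By the Hahn--Banach theorem, $\omega=\psi+\eta$ on $M_c$, where $\psi,\eta\in M_c^*$, $\|\psi\|\le1$ and $\eta(J\cap M_c)=0$. With $P_y$ the Poisson kernel, put
$$\eta_{s+iy}(x)=\int P_y(s-t)\,\eta(\alpha_{-t}(x))\,dt\qquad(x\in M_c,\ y>0),$$
and define $\omega_{s+iy},\psi_{s+iy}$ in the same way. Since $\eta(J\cap M_c)=0$, the function $t\mapsto\eta(\alpha_{-t}(x))$ is in $H^\infty(\R)$. So $\zeta\mapsto\eta_\zeta$ is a bounded holomorphic $M_c^*$-valued function on the upper half-plane, and $\eta_{\zeta+t}=\eta_\zeta\circ\alpha_{-t}$. The norm $n(y)=\|\eta_{s+iy}\|$ does not depend on $s$ and decreases to a limit $n(\infty)$.

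Put $\epsilon(y)=(2n(y)^2-2n(\infty)^2)^{1/2}$. For $Y>y$, apply (\ref{hpineq}) to the half-plane $\operatorname{Im}\zeta>y$ with base point $iY$. This gives
$$\int P_{Y-y}(t)\,\|\eta_{t+iy}-\eta_{iY}\|\,dt\le\epsilon(y).$$
Fix $s\in\R$. The number $\|\eta_{s+t+iy}-\eta_{t+iy}\|$ does not depend on $t$. Integrating it against $P_{Y-y}(t)$ we obtain
$$\|\eta_{s+iy}-\eta_{iy}\|\le2\epsilon(y)+2\|\eta\|\,\|P_{Y-y}(\cdot-s)-P_{Y-y}\|_1.$$
The last term tends to $0$ as $Y\to\infty$. Hence $\|\eta_{s+iy}-\eta_{iy}\|\le2\epsilon(y)$ for all $s$, and averaging over $s$ gives $\|\eta_{iY}-\eta_{iy}\|\le2\epsilon(y)$ for all $Y>y$. Thus $\eta_{iy}$ converges in norm, as $y\to\infty$, to an invariant functional $\eta_\infty$.

The subspace $M_*\subset M_c^*$ is cut out by a central projection of $M_c^{**}$. Let $\Pi:M_c^*\to M_*$ be the corresponding contractive projection. It commutes with the flow, because the flow preserves $M_*$. So $\Pi\eta_\infty$ is an invariant normal functional. Its absolute value is also invariant, and therefore $\Pi\eta_\infty=0$. As $\omega_{iy}$ is normal,
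$$|\omega(1)|=|\omega_{iy}(1)|=|(\Pi\psi_{iy})(1)+(\Pi\eta_{iy})(1)|\le1+\|\eta_{iy}-\eta_\infty\|.$$
Let $y\to\infty$. $\qquad\Box$

\medskip

In the next two results $\cl A$ is a unital $w^*$-closed operator algebra and $p,q\in\cl A$ are projections. We assume that $p,q$ are properly infinite in the diagonal $\cl A\cap\cl A^*$, and that $p\cl Ap$ and $q\cl Aq$ have separable preduals. We write $p\precsim q$ if $p$ is a $w^*$-limit of products $xy$ of contractions $x\in p\cl Aq$, $y\in q\cl Ap$. Conformal maps onto thin regions were used for related purposes by Blecher and Read \cite{br}, and the iteration below is modelled on Bishop's construction of peak functions.

\begin{lemma}\label{exact}
If $p\precsim q$ and $\kappa>1$, there are $x\in p\cl Aq$ and $y\in q\cl Ap$ with $xy=p$ and $\|x\|,\|y\|\le\kappa$.
\end{lemma}
\textbf{Proof.} For $0<\eta<1$ let $\Omega$ be the interior of the convex hull of $\{|\zeta|\le\eta\}\cup\{1\}$. On $\overline\Omega$ we have $|w|+|1-w|\le1+2\eta$. Let $f$ be the Riemann map of the disc onto $\Omega$, extended to a homeomorphism of the closures, with $f(0)=0$ and $f(1)=1$. The function $f(\zeta)/\zeta$ has no zeros in the closed disc, and $\operatorname{Re}(1-f)\ge0$. So there are $g,h$ in the disc algebra such that
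$$\zeta g^2+h^2=1,\qquad h(1)=0,\qquad|g|^2+|h|^2\le1+2\eta\ \text{ on the circle}.$$
Let $a\in p\cl Ap$ be a contraction. By the Sz.-Nagy dilation theorem, the row and the column with entries $g(a),h(a)$ have norm at most $(1+2\eta)^{1/2}$. If contractions $a\in p\cl Ap$ tend to $p$ in the $w^*$-topology, they do so strongly, and then $h(a)\to0$ strongly.

Choose $\eta_k$ with $\prod_k(1+2\eta_k)\le\kappa^2$, and let $g_k,h_k$ be the corresponding functions. Put $l_0=r_0=p$. Given a product $a_k=x_ky_k$ as in the definition of $\precsim$, put
\begin{align*}
l_k&=l_{k-1}h_k(a_k),&X_k&=l_{k-1}g_k(a_k)x_k,\\
r_k&=h_k(a_k)r_{k-1},&Y_k&=y_kg_k(a_k)r_{k-1}.
\end{align*}
Then $X_kY_k+l_kr_k=l_{k-1}r_{k-1}$, and
\begin{align*}
X_kX_k^*+l_kl_k^*&\le(1+2\eta_k)\,l_{k-1}l_{k-1}^*,\\
Y_k^*Y_k+r_k^*r_k&\le(1+2\eta_k)\,r_{k-1}^*r_{k-1}.
\end{align*}
Hence $\sum_kX_kX_k^*\le\kappa^2$ and $\sum_kY_k^*Y_k\le\kappa^2$.

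Let $(\omega_j)$ be dense in the predual of $p\cl Ap$. At step $k$ we choose $a_k$ so close to $p$ that $|\omega_j(l_kr_k)|<1/k$ for $j\le k$. Then $l_kr_k\to0$ and $\sum_kX_kY_k=p$ in the $w^*$-topology. Take isometries $s_k$ with orthogonal ranges in the diagonal of $q\cl Aq$, and put $x=\sum_kX_ks_k^*$, $y=\sum_ks_kY_k$. $\qquad\Box$

\medskip

The next step is the absorption argument of \cite[Lemma 3.1]{ep}, with an idempotent in place of a projection.

\begin{proposition}\label{swindle}
If $p\precsim q$ and $q\precsim p$, then for every $\epsilon>0$ there are $S\in p\cl Aq$ and $T\in q\cl Ap$ with $ST=p$, $TS=q$ and $\|S\|,\|T\|<1+\epsilon$.
\end{proposition}
\textbf{Proof.} Let $\cl A$ act on $H$ and take $x,y$ as in Lemma \ref{exact}. Put $e=yx$ and $e'=q-e$. Define $V:pH\oplus(qH)^\infty\to(qH)^\infty$ and $W$ in the opposite direction by
\begin{align*}
V(\xi,\eta_1,\eta_2,\dots)&=(y\xi+e'\eta_1,\ e\eta_1+e'\eta_2,\ e\eta_2+e'\eta_3,\dots),\\
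W(\zeta_1,\zeta_2,\dots)&=(x\zeta_1,\ e'\zeta_1+e\zeta_2,\ e'\zeta_2+e\zeta_3,\dots).
\end{align*}
These are mutually inverse matrices over $\cl A$. We have
$$(x-y^*)(x-y^*)^*=xx^*+y^*y-2p\le2\kappa^2-2.$$
So $\|x-y^*\|$ and $\|e-e^*\|$ tend to $0$ as $\kappa\to1$. Since $W-V^*$ is supported on two diagonals, its norm also tends to $0$. From $\|V\|^2\le1+\|V^*-W\|\,\|V\|$ and the analogous inequality for $W$, we get $\|V\|,\|W\|\to1$.

Partial isometries in the diagonal identify $(qH)^\infty$ with $qH$. We obtain an invertible map $pH\oplus qH\to qH$ such that it and its inverse have entries in $\cl A$ and norm close to $1$. By symmetry there is such a map $pH\oplus qH\to pH$. Composing one with the inverse of the other gives $S$ and $T$. $\qquad\Box$

\begin{theorem}\label{sim}
Let $\alpha$ be a flow on $M$ and let $u,v$ be cocycles of infinite multiplicity. The following are equivalent.

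(i) The cocycles $u,v$ are similar.

(ii) Both of the following conditions hold:
\begin{itemize}
\item[(a)] $C(E^u(I))=C(E^v(I))$ for every open interval $I$;
\item[(b)] there is $w\in M$ with $ww^*=z(\alpha^u)$, $w^*w=z(\alpha^v)$ and $u_t\alpha_t(w)v_t^*=w$ for all $t$.
\end{itemize}

(iii) For every $\epsilon>0$ the cocycles are similar through an $S$ with $\|S\|,\|S^{-1}\|<1+\epsilon$.
\end{theorem}
\textbf{Proof.} Let $\gamma$ be the linking flow on $L=M_2(M)$, and put $p=e_{11}$, $q=e_{22}$. Clearly (iii) implies (i).

(i)$\Rightarrow$(ii). For $r<r'$ the operator $E^u[r,r')SE^v[r,r')$ is invertible between the ranges of the two projections. So these projections are equivalent, and (a) follows.

Let $z=z(\gamma)$. Compressing invariant states to the two corners shows that $z=z(\alpha^u)\oplus z(\alpha^v)$. We may assume $z\neq0$. Choose an invariant normal state $\varphi$ with support $z$. In its GNS representation let $\xi$ be the cyclic vector, and let $P_0$ be the projection onto the fixed vectors of the unitary group implementing $\gamma$. Let $\Phi:L\to L^\gamma$ be a point-$w^*$ cluster point of the Ces\`aro means of $\gamma$. This is an $L^\gamma$-bimodule map with $\varphi\circ\Phi=\varphi$, and $\Phi(x)\xi=P_0x\xi$ by the mean ergodic theorem.

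If $x,y\in H^\infty(\gamma)$, the vectors $y\xi$ and $x^*\xi$ have spectrum in $[0,\infty)$ and $(-\infty,0]$ respectively. Hence
$$\varphi(xy)=\langle P_0y\xi,P_0x^*\xi\rangle=\varphi(\Phi(x)\Phi(y)).$$
Put $d=\Phi(xy)-\Phi(x)\Phi(y)$. Replacing $x$ by $d^*x$ in this identity gives $\varphi(d^*d)=0$, that is, $dz=0$. So $z\Phi$ is multiplicative on $H^\infty(\gamma)$. Applied to $S\otimes e_{12}$ and $S^{-1}\otimes e_{21}$, it gives an element of $L^\gamma$ which is invertible from $qz$ to $pz$. Its polar part gives (b).

(ii)$\Rightarrow$(iii). Put $e=1-z(\alpha^u)$, and let $b=ebe$ be a contraction in $M^{\alpha^u}[\delta,\infty)$ for some $\delta>0$. By Proposition \ref{isom}(i) there is an isometry $y_0\in X(v,u;[-\delta,\delta])$. Take isometries $s_1,s_2\in M^{\alpha^v}$ with orthogonal ranges and put
$$x=ws_1^*+by_0^*s_2^*\in X(u,v),\qquad y=s_1w^*+s_2y_0b\in X(v,u).$$
Then $xx^*=1-e+bb^*\le1$, $y^*y=1-e+b^*b\le1$ and $xy=1-e+b^2$. By Lemma \ref{kap} we can let $b$ tend to $e$ in the $w^*$-topology, hence strongly. Thus $p\precsim q$ in the algebra (\ref{link}). By symmetry $q\precsim p$, and Proposition \ref{swindle} gives (iii). $\qquad\Box$

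\begin{remark}
For the trivial flow on $B(H)$ the cocycles are unitary groups. Condition (a) says that their generators have the same spectrum, and (b) says that they have the same eigenvalues. So we recover the existence of similarities close to unitaries in \cite{dav} for nests of infinite multiplicity.
\end{remark}

\section{Spatiality of isomorphisms.}

In this section we prove that an isomorphism of analytic algebras extends to the ambient von Neumann algebras. The tool is an approximation by quotients, in the spirit of the Douglas--Rudin theorem \cite{dr}.

\begin{lemma}\label{quot}
Let $\alpha$ have infinite multiplicity and put $A=H^\infty(\alpha)$. For $x\in M$ and $\epsilon>0$ there are an isometry $w\in A$ and a coisometry $w'\in A$ with $\dist(wx,A)\le\epsilon$ and $\dist(xw',A)\le\epsilon$.
\end{lemma}
\textbf{Proof.} Consider the flow $\alpha\otimes\id$ on $M_2(M)$ and the element
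$$S=\begin{pmatrix}1&x/\epsilon\\0&1\end{pmatrix}.$$
Let $u$ be the cocycle given by Lemma \ref{helson}. By Proposition \ref{isom}(ii) there is an isometry $y\in X(1,u)$, and $yS\in X(1,1)=M_2(A)$. If $y_1,y_2$ are the columns of $y$, this says that $y_1$ and $y_1x+\epsilon y_2$ have entries in $A$. Take $w=(s_1,s_2)y_1$, where $s_1,s_2\in M^\alpha$ are isometries with orthogonal ranges. To find $w'$, apply this to $x^*$ and the flow $(\alpha_{-t})$, whose analytic algebra is $A^*$. $\qquad\Box$

\begin{theorem}\label{spatial}
Let $\alpha,\beta$ be flows of infinite multiplicity on $M,P$, and let $\theta:H^\infty(\alpha)\to H^\infty(\beta)$ be an isomorphism of complex algebras. There are a $*$-isomorphism $\pi:M\to P$ and an invertible $S\in M$ such that
$$\theta(a)=\pi(SaS^{-1})\qquad(a\in H^\infty(\alpha)).$$
If $\theta$ is isometric, one can take $S=1$.
\end{theorem}
\textbf{Proof.} Write $A=H^\infty(\alpha)$ and $B=H^\infty(\beta)$. We first show that $\theta$ is bounded. Let $\mathfrak S\subset B$ be its separating space, and choose an isometry $s\in P^\beta$ with $s^{*n}\to0$ strongly. The map $\theta$ intertwines the left multiplications by $\theta^{-1}(s)$ and by $s$. By the stability lemma \cite[Lemma 1.6]{sin}, the closed spaces $s^n\mathfrak S$ are therefore eventually constant. Cancelling isometries, we get $\mathfrak S=s^k\mathfrak S$ for every $k$. So $\mathfrak S=0$, and $\theta$ has closed graph. Put $\kappa=\max(\|\theta\|,\|\theta^{-1}\|)$.

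If $w\in A$ is an isometry and $w'\in A$ is a coisometry, then
\begin{equation}\label{below}
\|y\|\le\kappa^2\|\theta(w)y\|,\qquad\|y\|\le\kappa^2\|y\theta(w')\|\qquad(y\in P).
\end{equation}
This is clear for $y\in B$. For general $y$, Lemma \ref{quot} gives a coisometry $v\in B$ with $yv$ arbitrarily close to $B$, and right multiplication by $v$ preserves norms. This proves the first inequality, and the second is symmetric. Taking for $y$ the spectral projections of $|\theta(w)|$, we see that $\theta(w)$ has a left inverse in $P$ of norm at most $\kappa^2$.

For $x\in M$ and $y\in P$ write $x\sim y$ if there is a constant $K$ such that
\begin{equation}\label{rel}
\|\theta(a)y\theta(b)-\theta(c)\|\le K\|axb-c\|\qquad(a,b,c\in A).
\end{equation}
We claim that every $x$ is related to some $y$ with $K=\kappa^3$. Choose isometries $w_n\in A$ and elements $d_n\in A$ with $\|w_nx-d_n\|\to0$. Let $\ell_n$ be left inverses of $\theta(w_n)$ of norm at most $\kappa^2$, and let $y$ be a $w^*$-cluster point of the bounded sequence $\ell_n\theta(d_n)$. Since
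$$\ell_n\theta(d_n)\theta(b)-\theta(c)=\ell_n\theta(d_nb-w_nc),$$
the inequality (\ref{rel}) holds for $a=1$ with $K=\kappa^3$. For general $a$, choose a coisometry $w'\in A$ and $d\in A$ with $\|xbw'-d\|<\epsilon$. Then $\|y\theta(bw')-\theta(d)\|\le\kappa^3\epsilon$. By (\ref{below}),
$$\|\theta(a)y\theta(b)-\theta(c)\|\le\kappa^2\|\theta(ad-cw')\|+O(\epsilon)\le\kappa^3\|axb-c\|+O(\epsilon).$$
This proves the claim.

Now suppose that $x_1\sim y_1$, $x_2\sim y_2$, $x_1+x_2\sim y$ and $x_1x_2\sim y'$. Choose an isometry $w$, a coisometry $w'$ and elements $d_1,d_2$, all in $A$, with $\|wx_1-d_1\|<\epsilon$ and $\|x_2w'-d_2\|<\epsilon$. Up to errors $O(\epsilon)$ we have
\begin{align*}
\theta(w)y_1&=\theta(d_1),&\theta(w)y\theta(w')&=\theta(d_1w'+wd_2),\\
y_2\theta(w')&=\theta(d_2),&\theta(w)y'\theta(w')&=\theta(d_1d_2).
\end{align*}
It follows from (\ref{below}) that $y=y_1+y_2$ and $y'=y_1y_2$. The case $x_2=0$, $y_2=0$ shows that each $x$ is related to only one element $\Theta(x)$. So $\Theta:M\to P$ is a homomorphism which extends $\theta$, and $\|\Theta\|\le\kappa^3$.

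Let $\Theta'$ be obtained from $\theta^{-1}$ in the same way. The bounded homomorphism $\Theta'\Theta$ fixes $A$. Hence $x\sim\Theta'\Theta(x)$ for the relation defined by the identity map of $A$, and uniqueness gives $\Theta'\Theta=\id$. Similarly $\Theta\Theta'=\id$.

By Okayasu's theorem (\cite{oka}, \cite[Section 4.1]{sak}), every algebraic isomorphism between von Neumann algebras is an inner automorphism $x\mapsto SxS^{-1}$ followed by a $*$-isomorphism. If $\kappa=1$, then $\Theta$ is a contractive unital homomorphism, so it already preserves adjoints. $\qquad\Box$

\begin{corollary}\label{general}
For flows $\alpha,\beta$ of infinite multiplicity on $M,P$ the following are equivalent.

(i) $H^\infty(\alpha)$ and $H^\infty(\beta)$ are isomorphic as abstract algebras.

(ii) There are a $*$-isomorphism $\pi:M\to P$ and an $\alpha$-cocycle $u$ of infinite multiplicity, satisfying (a) and (b) of Theorem \ref{sim} with $v=1$, such that $\pi(H^\infty(\alpha^u))=H^\infty(\beta)$.

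(iii) For every $\epsilon>0$ there is a $w^*$-homeomorphic isomorphism $\theta$ of $H^\infty(\alpha)$ onto $H^\infty(\beta)$ with $\|\theta\|_{cb},\|\theta^{-1}\|_{cb}<1+\epsilon$.

(iv) $H^\infty(\alpha)$ and $H^\infty(\beta)$ are weak* Morita equivalent.
\end{corollary}
\textbf{Proof.} Assume (i). Take $\pi,S$ from Theorem \ref{spatial}, and let $u$ be the cocycle associated with $S$ in Lemma \ref{helson}. Then $\pi(H^\infty(\alpha^u))=H^\infty(\beta)$, and comparing diagonals shows that $u$ has infinite multiplicity. Theorem \ref{sim} now gives (ii). The same theorem shows that (ii) implies (iii), and (iii) trivially implies (i).

By \cite[Theorem 3.3 and Section 4]{bk}, two unital dual operator algebras are weak* Morita equivalent if and only if they are the diagonal corners of a unital dual operator algebra in which the identity of each corner is a $w^*$-limit of products of a contractive finite row and a contractive finite column over the off-diagonal corners. Under (ii), the algebra (\ref{link}) has this property by Theorem \ref{sim}(iii). This gives (iv). Conversely, assume (iv). Isometries with orthogonal ranges in $M^\alpha$ and $P^\beta$ convert the rows and columns into single elements. So Proposition \ref{swindle} applies and gives (i). $\qquad\Box$

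\section{The main theorem}

In this section we determine when two flows have the same analytic algebra, and then prove the classification. Recall that $\alpha$ has \textbf{full Connes spectrum} if its restriction to $eMe$ has spectrum $\R$ for every nonzero projection $e\in M^\alpha$. This property passes to cocycle perturbations and to $\alpha^\infty$. If $M$ is a factor, it holds if and only if $\widehat M$ is a factor \cite{ct,tak}. For $c>0$ we put $\beta^{(c)}_t=\beta_{ct}$. Clearly $H^\infty(\beta^{(c)})=H^\infty(\beta)$.

We need two known results.

\begin{theorem}[Solel \cite{sol2}]\label{solel}
The analytic algebra of a flow with full Connes spectrum on a $\sigma$-finite factor is maximal among the proper $w^*$-closed subalgebras of that factor.
\end{theorem}

\begin{theorem}[Iwasawa, Ogasawara; see {\cite[Chapter V]{fuc}}]\label{iwa}
Let $G$ be a partially ordered group which is generated by its positive cone. Suppose that $g\ge1$ whenever the powers $g^n$, $n\ge1$, have a common lower bound. Then $G$ is abelian.
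\end{theorem}

We use the second result as in Asano's theory of ideals in maximal orders. Let $\rho_t\xi(s)=\xi(s+t)$ on $L^2(\R)$, and let $\bar\alpha=\alpha\otimes\Ad\rho$ on $\overline M=M\vt B(L^2(\R))$. The fixed point algebra of $\bar\alpha$ is $N=\widehat M$. If $U_r$ is multiplication by $e^{irs}$, then $\bar\alpha_t(U_r)=e^{irt}U_r$. The $U_r$ normalize $N$, and together with $N$ they generate $\overline M$ \cite{tak}.

\begin{lemma}\label{dual}
Let $\alpha$ have full Connes spectrum on a factor $M$. If $\sigma$ is a flow on $\overline M$ with $H^\infty(\bar\alpha)\subset H^\infty(\sigma)$, there is $c\ge0$ such that $\sigma_t=\bar\alpha_{ct}$ for all $t$.
\end{lemma}
\textbf{Proof.} Put $A=H^\infty(\bar\alpha)$. If $H^\infty(\sigma)=\overline M$, then $\sigma$ is trivial and $c=0$ works. Otherwise $H^\infty(\sigma)=A$ by Theorem \ref{solel}. In particular $\sigma$ fixes $N$ pointwise.

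Consider the unitaries $V\in\overline M$ with $VAV^*=A$, modulo the unitary group of $N$. We order this group by declaring $V\ge W$ if $W^*V\in A$, and we let $G$ be the subgroup generated by the positive cone. Suppose that $V^n\in WA$ for all $n\ge1$. The $w^*$-closed span of $\bigcup_{n\ge0}V^nA$ is an algebra which contains $A$ and is contained in $WAV^*\ne\overline M$. By Theorem \ref{solel} it equals $A$, so $V\ge1$. Hence $G$ is abelian by Theorem \ref{iwa}.

Fix $t$ and put $U'_r=\sigma_t(U_r)$, $k_r=U'_rU_r^*$. Since $\sigma_t$ fixes $N$, the unitary $k_r$ belongs to $Q=N'\cap\overline M$. For $r\ge0$ the classes of $U_r$ and $U'_r$ are positive elements of $G$. So for all real $r,s$,
$$U_sk_rU_s^*k_r^*=U_sU'_rU_s^*U_r'^*\in N\cap Q=\mathbb C1,$$
because $N$ is a factor. This scalar is a continuous bicharacter of $(s,r)$. Thus $U_sk_rU_s^*=e^{iasr}k_r$ for some $a\in\R$.

The element $\bar\alpha_\tau(k_r)\in Q$ satisfies the same relation. Therefore $\bar\alpha_\tau(k_r)k_r^*$ commutes with $N$ and with every $U_s$. It is a scalar, because $\overline M$ is a factor. Hence $\bar\alpha_\tau(U'_r)=e^{ibr\tau}U'_r$ for some $b\in\R$, and $k_r=n_rU_{(b-1)r}$ with unitaries $n_r\in N$.

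Now $k_r$ commutes with itself and with $n_r$, so it commutes with $U_{(b-1)r}$. This says that $e^{ia(b-1)r^2}=1$ for every $r$. If $a=0$, then $k_r$ is central in $\overline M$. If $b=1$, then $k_r\in N\cap Q$. In either case $k_r$ is a scalar.

It follows that $\sigma_t(U_r)=e^{icrt}U_r$ for some $c\in\R$, and $c\ge0$ because $U_1\in H^\infty(\sigma)$. So $\sigma_t$ and $\bar\alpha_{ct}$ agree on generators. $\qquad\Box$

\begin{proposition}\label{unique}
Let $\alpha$ have full Connes spectrum on a factor $M$. If $\beta$ is a flow on $M$ with $H^\infty(\beta)=H^\infty(\alpha)$, then $\beta=\alpha^{(c)}$ for some $c>0$.
\end{proposition}
\textbf{Proof.} Let $L=M\vt B(\mathbb C\oplus L^2(\R))$, with corners $pLp=M$ and $qLq=\overline M$. Put $\gamma=\alpha\otimes\Ad(1\oplus\rho)$ and $\cl A=H^\infty(\gamma)$. We first extend $\beta$ to a flow $\sigma$ on $L$ such that $\cl A\subset H^\infty(\sigma)$.

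For every $k$, the space $M^\alpha[k,\infty)$ has dense range and trivial common kernel. Indeed, the projection $e$ onto the complement of the range, or onto the common kernel, is invariant, and $eMe$ has no nonzero element with spectrum in $[k,\infty)$. So $e=0$. Let $x\in M^\alpha[k,\infty)$ and $g\in L^2(\R)$. Then $x\otimes g\in q\cl Ap$ if $g$ has $\rho$-spectrum in $[-k,\infty)$, and $x\otimes g^*\in p\cl Aq$ if $g$ has $\rho$-spectrum in $(-\infty,k]$. Consequently $\cl Ap$ has dense range and $p\cl A$ has trivial common kernel.

In the crossed product of $L$ by $\beta\otimes\id$, let $E_r$ be the nest of the trivial cocycle. Let $F'_r$ be the range projection of $\cl ApE_r$, and put $F_r=\bigwedge_{s<r}F'_s$. These projections are $\cl A$-invariant, so they commute with $p$. Since $p\cl Ap=H^\infty(\beta)$, we have $pF_r=pE_r$. Their supremum is $1$, because $\cl Ap$ has dense range. Their infimum is annihilated by $p\cl A$, so it is $0$. The dual action translates them. Lemma \ref{helson} therefore gives a cocycle perturbation $\sigma$ of $\beta\otimes\id$ which fixes $p$ and equals $\beta$ on $pLp$. By (\ref{arveson}), $\cl A\subset H^\infty(\sigma)$.

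By Lemma \ref{dual} there is $c\ge0$ with $\sigma_t=\gamma_{ct}$ on $qLq$. Thus the automorphism $\phi_t=\sigma_t\circ\gamma_{-ct}$ fixes $qLq$ pointwise. For a unit vector $g\in L^2(\R)$ put $y_g=1\otimes g$, so that $y_g^*y_g=p$. Fix one such $g_0$ and put $v_t=\phi_t(y_{g_0})^*y_{g_0}$, a unitary of $pLp$. For $x\in qLp$ we have $x=(xy_{g_0}^*)y_{g_0}$, and hence $\phi_t(x)=xv_t^*$. It follows that $\phi_t=\Ad v_t$ on $pLp$, and that for every unit vector $g$
$$v_t^*=\gamma_{ct}(y_g)^*\sigma_t(y_g).$$

Take $g$ with spectrum in $[0,\epsilon]$. Then $y_g\in\cl A$, and both $\sigma_t(y_g)$ and $e^{ic\epsilon t}\gamma_{ct}(y_g)^*$ have bounded analytic extensions to the upper half-plane. So does their product $e^{ic\epsilon t}v_t^*$. Taking $g$ with spectrum in $[-\epsilon,0]$, we have $y_g^*\in\cl A$ and obtain the same for $e^{ic\epsilon t}v_t$. Letting $\epsilon\to0$, we see that $v_t$ and $v_t^*$ are both analytic. So $v_t=v_0=p$, and $\beta_t=\alpha_{ct}$. Finally $c\neq0$, since $H^\infty(\beta)\ne M$. $\qquad\Box$

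\begin{theorem}\label{main}
Let $\alpha,\beta$ be flows with full Connes spectrum on factors $M,P$ with separable preduals.

A. The following are equivalent.

(i) $H^\infty(\alpha)$ and $H^\infty(\beta)$ are algebraically stably isomorphic.

(ii) $H^\infty(\alpha)$ and $H^\infty(\beta)$ are weak* Morita equivalent.

(iii) There is $c>0$ for which one of the following holds:
\begin{itemize}
\item neither flow has an invariant normal state, and $\alpha^\infty$ is cocycle conjugate to $(\beta^{(c)})^\infty$;
\item both flows have invariant normal states, and the stationary parts of $\alpha^\infty$ and $(\beta^{(c)})^\infty$ are conjugate.
\end{itemize}

B. The algebras are $\Delta$-equivalent if and only if $\alpha^\infty$ is conjugate to $(\beta^{(c)})^\infty$ for some $c>0$.
\end{theorem}
\textbf{Proof.} As explained in section 1, we may assume that both flows have infinite multiplicity and omit the stabilizations. Then (i) and (ii) are equivalent by Corollary \ref{general}.

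Assume (i), and take $u,\pi$ as in Corollary \ref{general}(ii). The flows $\alpha^u$ and $\pi^{-1}\beta\pi$ have the same analytic algebra. By Proposition \ref{unique}, $\alpha^u$ is conjugate to some $\beta^{(c)}$. Condition (b) of Theorem \ref{sim} shows that $z(\alpha)=0$ if and only if $z(\alpha^u)=0$, and that $\Ad w$ conjugates the stationary parts of $\alpha$ and $\alpha^u$. This proves (iii).

For the converse, observe that condition (a) of Theorem \ref{sim} holds for any two cocycles. Indeed, countably many translates of $E^u(I)$ under the dual action have supremum $1$. So $E^u(I)\ne0$, and $\widehat M$ is a factor.

In the first case of (iii), $\beta^{(c)}$ is conjugate to some $\alpha^u$. Then $u$ has infinite multiplicity, and (b) holds with $w=0$. Hence $H^\infty(\alpha)\cong H^\infty(\alpha^u)\cong H^\infty(\beta)$.

In the second case, $z(\alpha)$ is a nonzero central projection of the properly infinite algebra $M^\alpha$. So it is infinite in the $\sigma$-finite factor $M$, and there is an isometry $y\in M$ with $yy^*=z(\alpha)$. Then $v_t=y^*\alpha_t(y)$ is a cocycle of infinite multiplicity, and $\Ad y$ conjugates $\alpha^v$ to the stationary part of $\alpha$. Condition (b) holds for the pair $(1,v)$ with $w=y$. So $H^\infty(\alpha)$ is isomorphic to the analytic algebra of the stationary part of $\alpha$. The same is true for $\beta$, and (i) follows.

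We turn to B. By \cite[Theorem 3.2]{ep}, $\Delta$-equivalence means stable isomorphism. An isometric isomorphism extends to a $*$-isomorphism by Theorem \ref{spatial}, and Proposition \ref{unique} gives the conjugacy. The converse is clear. $\qquad\Box$

\section{Analytic algebras in type III and injective factors.}

In this section we combine Theorem \ref{main} with known results on flows. We call a flow \textbf{diffuse} if it has infinite multiplicity and no invariant normal state. For example, $\alpha\otimes\Ad e^{itD}$ is diffuse whenever $D$ has infinite multiplicity and no eigenvalues. All isomorphisms in the next two corollaries are isomorphisms of abstract algebras, without stabilization.

The modular flows of a type $\mathrm{III}_1$ factor have full Connes spectrum and are cocycle perturbations of one another \cite{con}. So Theorems \ref{spatial} and \ref{main} give the following.

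\begin{corollary}
Let $\varphi,\psi$ be faithful normal semifinite weights on type $\mathrm{III}_1$ factors $M,P$, with diffuse modular flows. Then $H^\infty(\sigma^\varphi)\cong H^\infty(\sigma^\psi)$ if and only if $M\cong P$.
\end{corollary}

A flow has the \textbf{Rohlin property} if every real number is an eigenvalue of a unitary in its equicontinuous central sequence algebra. Such flows on factors have full Connes spectrum. Masuda and Tomatsu \cite[Corollary 5.15]{mt} proved that Rohlin flows on an injective factor are cocycle conjugate if they have the same Connes--Takesaki module. (See \cite{hm} for the recent classification of flows with full Connes spectrum on the hyperfinite $\mathrm{II}_1$ factor.) On a $\mathrm{III}_1$ factor the module is trivial. On a $\mathrm{II}_\infty$ factor it is determined by the number $a(\alpha)$ for which $\tau\circ\alpha_t=e^{a(\alpha)t}\tau$. This number is a cocycle conjugacy invariant, and $a(\alpha^{(c)})=c\,a(\alpha)$.

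\begin{corollary}
All diffuse Rohlin flows on the injective $\mathrm{III}_1$ factor have isomorphic analytic algebras. On the injective $\mathrm{II}_\infty$ factor they give exactly three algebras, according as $a(\alpha)$ is positive, zero or negative.
\end{corollary}

All three cases occur: tensor a trace scaling or trivial flow with a Rohlin flow on the hyperfinite $\mathrm{II}_1$ factor and with $\Ad e^{itD}$ as above.

Finally we show that one such isomorphism class can contain many $\Delta$-equivalence classes.

\begin{proposition}
In the injective $\mathrm{III}_1$ factor there are continuum many analytic algebras which are mutually isomorphic, with distortion arbitrarily close to $1$, and no two of which are $\Delta$-equivalent.
\end{proposition}
\textbf{Proof.} Let $\alpha$ be the modular flow of an almost periodic state. For $0<r<1/3$ let $\mu_r$ be the law of $\sum_k\epsilon_kr^k$, where the $\epsilon_k$ are independent and uniform on $\{0,1\}$. Let $D_r$ be multiplication by the variable on $L^2(\mu_r)\otimes\ell^2$. The flows $\alpha\otimes\Ad e^{itD_r}$ are diffuse and cocycle conjugate to $\alpha^\infty$. By Theorem \ref{main} and Corollary \ref{general}, their analytic algebras are isomorphic with distortion arbitrarily close to $1$.

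The maximal spectral type of the standard unitary implementation of $\alpha\otimes\Ad e^{itD_r}$ is a countable sum of translates of the law of $\sum_k(\epsilon_k-\epsilon_k')r^k$, where $(\epsilon'_k)$ is an independent copy of $(\epsilon_k)$. This law is a self-similar measure with disjoint pieces, ratio $r$ and weights $\frac14,\frac12,\frac14$. So the least Hausdorff dimension of a Borel set carrying the spectral type is $\frac32\log2/\log(1/r)$. This number is unchanged by conjugacy and by a change of time scale. Theorem \ref{main}B completes the proof. $\qquad\Box$

\end{document}
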